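\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\sL}{\mathscr L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Optimal long-time derivative estimates for SDEs]{Optimal long-time derivative estimates for SDEs with singular and unbounded coefficients}
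\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove long-time derivative estimates for the semigroup of a non-explosive, locally elliptic SDE with singular coefficients, with no further assumption at infinity. The classical gradient bound $t^{-1/2}$ holds for all times, with a purely local constant, once $t$ is replaced by the expected time $G(t)$ spent near the starting point. For symmetric diffusions the bound improves to $\log G(t)/G(t)$. Both bounds are optimal, including the logarithm. The gradient is integrable in time exactly when there is an invariant probability measure, and it decays like $t^{-1-\gamma}$ exactly when the law converges like $t^{-\gamma}$. For estimates that are uniform in space we prove a gap theorem: if $\|\sigma\|\le1$ and the gradient bound is below $1/(24\sqrt t)$ at a single time $t$, then the diffusion is exponentially ergodic, whatever the drift and the dimension. We apply the results to Poisson equations and to uniform-in-time stability when no rate of convergence is available.
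\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Uniform-in-time error bounds for Euler schemes, averaging limits and mean-field equations are usually obtained by integrating a derivative of a diffusion semigroup over all times; see \cite{CDO,CDGOS,HWX}. It is therefore important to know when these derivatives decay, and how fast. Consider the SDE
\begin{equation}\label{sde}
\dif X_t=b(X_t)\,\dif t+\sqrt2\,\sigma(X_t)\,\dif W_t,\qquad X_0=x\in\R^d,
\end{equation}
with generator $\sL=\operatorname{tr}(a\nabla^2)+b\cdot\nabla$, where $a=\sigma\sigma^*$. We write $\cT_t\varphi(x)=\E_x\varphi(X_t)$ for the semigroup and $\cT_t(x,\cdot)$ for the law of $X_t$. Three lines of work bear on the behavior of $\nabla\cT_t\varphi$ as $t\to\infty$.

\smallskip\noindent
\textbf{(1) Global structural conditions.}
Bismut formulas \cite{EL,TW}, curvature bounds \cite{BGL} and couplings \cite{PW,Eb} give gradient estimates. These decay in time under monotonicity or dissipativity conditions on the drift; see also \cite{CDO,Mo}. Functional inequalities that follow from a uniform gradient estimate for a symmetric semigroup are studied in \cite{DS}.

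\smallskip\noindent
\textbf{(2) Local estimates combined with an ergodic rate.}
Our starting point is the work of Xia, Xie and Zhang \cite{XXZ}. For locally H\"older $\sigma$ and $b\in L^p_{\rm loc}$, $p>d$, they prove
$|\nabla\cT_t\varphi(x)|\le C(x)(t\wedge1)^{-1/2}\|\varphi\|_\infty$, with $C(x)$ explicit in local norms of the coefficients. To get decay they assume that $\cT_t\varphi$ converges to equilibrium at a rate $\ell(t)$, and show that the derivatives inherit this rate \cite[Theorem 1.5]{XXZ}. Their treatment of the Poisson equation requires $\ell$ to be integrable.

\smallskip\noindent
\textbf{(3) Loss of memory for Markov chains.}
By Orey's theorem \cite{Or}, an irreducible aperiodic recurrent chain forgets its initial state. For positive recurrent chains, Pitman \cite{Pi} showed that the distance between two rows of $P^n$ is summable. He also showed that moments of the return time give one more power of decay for this distance than for the distance to equilibrium. See \cite{Nu,MT} for general state spaces, and \cite{Ro,Bo,Go} for related renewal estimates. Rates in the null recurrent case were obtained only recently, by Chevyrev and Korepanov \cite{CK}.

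\smallskip
This leaves three questions. Is there a gradient estimate for all times that, like the short-time estimate, needs no global hypothesis? What is the true rate of decay in the ergodic case? Which rates are possible uniformly in space?

\subsection{Main results}
The following assumption is in force throughout.

\begin{enumerate}
\item[\textbf{(H)}] $\sigma\in C^\alpha_{\rm loc}(\R^d)$ for some $\alpha\in(0,1)$, the matrix $a(x)$ is positive definite for each $x$, $b\in L^p_{\rm loc}(\R^d)$ for some $p\in(d,\infty]$, and solutions of \eqref{sde} do not explode.
\end{enumerate}

Then \eqref{sde} is well posed in law and defines a strong Markov process. We call it \emph{symmetric} if $\cT_t$ is symmetric with respect to a Radon measure $\fm$ of full support. An example is $a=I$, $b=-\nabla U$.

For a ball $B=B_r(x)$, let $2B$ and $\frac12B$ be the concentric balls of radii $2r$ and $r/2$. Let $\lambda_B$ be the infimum over $2B$ of the least eigenvalue of $a$, and put
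\[
t_B:=\frac{r^2}{\lambda_B},\qquad
K_B:=\frac{\|a\|_{L^\infty(2B)}+r^\alpha[a]_{C^\alpha(2B)}+r^{1-d/p}\|b\|_{L^p(2B)}}{\lambda_B}.
\]
A constant is \emph{local} if it depends only on $d,\alpha,p$ and an upper bound for $K_B$. For a Borel function $\rho\ge0$ define
\[
g_B^\rho(t):=\sup\big\{\|\nabla\cT_t\varphi\|_{L^\infty(\frac12B)}:\ \varphi\text{ bounded},\ |\varphi|\le\rho\big\},\qquad g_B:=g_B^1 .
\]
The function $g_B$ is non-increasing. The expected occupation time of $B$, starting from its center, is
\[
G_B(t):=\E_x\int_0^t\one_B(X_s)\,\dif s .
\]
For a signed measure $\eta$ we write $\|\eta\|_\rho=\int\rho\,\dif|\eta|$ and $\|\eta\|=\|\eta\|_1$.

\begin{theorem}\label{th1}
There is a local constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item \textbf{(General diffusions)} For all $t>0$,
\begin{equation}\label{e1}
g_B(t)\le\frac{C}{\sqrt{\lambda_B\,G_B(t)}} .
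\end{equation}
\item \textbf{(Symmetric diffusions)} If the diffusion is symmetric, then for all $t\ge2t_B$,
\begin{equation}\label{e2}
g_B(t)\le\frac Cr\,\frac{\log\big(2+G_B(t)/t_B\big)}{G_B(t)/t_B}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
One always has $G_B(t)\ge c\,(t\wedge t_B)$, so \eqref{e1} contains the usual short-time estimate. Moreover $G_B(t)\to\infty$ whenever the diffusion is recurrent. Thus \eqref{e1} gives a rate of decay for every recurrent diffusion, null recurrent ones included. Unlike \cite{XXZ}, we do not track how $C$ depends on the ellipticity ratio.
\end{remark}

The second result identifies the rate in the ergodic case.

\begin{theorem}\label{th2}
The following are equivalent: there is an invariant probability measure $\mu$; $\int_1^\infty g_B(t)\dif t<\infty$ for some ball $B$; the same holds for every ball. In this case $\mu$ is unique and the following hold.
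\begin{enumerate}[(i)]
\item \textbf{(Integrability without a rate)} For a local constant $C$ and every $\rho\ge0$,
\begin{equation}\label{e3}
\int_{2t_B}^\infty g_B^\rho(t)\,\dif t\le C\,\frac{t_B}{r}\,\frac{\mu(\rho)}{\mu(B)^2}.
\end{equation}
\item \textbf{(Gain of a factor $1/t$)} Let $\ell:[0,\infty)\to(0,\infty)$ decrease to $0$ with $\sup_t\ell(t)/\ell(2t)<\infty$. Let $\rho\ge1$ and $\mu(\rho)<\infty$. Then, as $t\to\infty$,
\[
\sup_{y\in B}\|\cT_t(y,\cdot)-\mu\|_\rho=O(\ell(t))\quad\Longrightarrow\quad\int_t^\infty g_B^\rho(s)\,\dif s=O(\ell(t)).
\]
If in addition $\sup_t\cT_t\rho\le C_0\rho$, for instance if $\rho=1$, then $g_B^\rho(t)=O(\ell(t)/t)$.
\item \textbf{(Converse)} For a local constant $C$ and all $t\ge2t_B$,
\[
\sup_{y\in\frac12B}\|\cT_t(y,\cdot)-\mu\|\le C\,\frac r{t_B}\int_{t-t_B}^\infty g_B(s)\,\dif s.
\]
\end{enumerate}
In particular, for $\gamma>0$, one has $\|\cT_t(y,\cdot)-\mu\|=O(t^{-\gamma})$ locally uniformly in $y$ if and only if $g_B(t)=O(t^{-1-\gamma})$ for every ball $B$.
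\end{theorem}

\begin{remark}[Hessian estimates]
We prove the upper bounds by estimating the oscillation of $\cT_t\varphi$ on a parabolic cylinder. If $b\in C^\alpha_{\rm loc}$, the interior Schauder estimate therefore gives \eqref{e1}, \eqref{e2} and Theorem \ref{th2}(i),(ii) for $t\ge2t_B$ with $r\nabla^2$ in place of $\nabla$. The constants then also depend on $(r\|b\|_{L^\infty(2B)}+r^{1+\alpha}[b]_{C^\alpha(2B)})/\lambda_B$.
\end{remark}

None of \eqref{e1}, \eqref{e2}, \eqref{e3} can be improved.

\begin{theorem}\label{th3}
Let $d=2$. There are $K_0,c>0$ with the following property. For each $M$ and each of the two items below, there are an SDE satisfying \textbf{(H)}, a ball $B$ with $r=\lambda_B=1$ and $K_B\le K_0$, and a time $t$ with $G_B(t)\ge M$, such that:
\begin{enumerate}[(i)]
\item $g_B(t)\ge c\,G_B(t)^{-1/2}$, and there is an invariant probability measure $\mu$ with $\mu(B)\le1/M$ and $\int_2^\infty g_B\ge c\,\mu(B)^{-2}$;
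\item the diffusion is symmetric and $g_B(t)\ge c\log G_B(t)/G_B(t)$.
\end{enumerate}
\end{theorem}

Our last result concerns the uniform quantity
\[
g_*(t):=\sup_{|\varphi|\le1}\|\nabla\cT_t\varphi\|_{L^\infty(\R^d)}\in[0,\infty].
\]
For $\sL=\Delta$ it equals $1/\sqrt{\pi t}$. No drift can do much better than this, even at one time, without making the process exponentially ergodic.

\begin{theorem}\label{th4}
Suppose that $a\le I$ on $\R^d$, and that $\sqrt T\,g_*(T)\le\eps$ for one $T>0$ and some $\eps\in(0,\frac1{24})$. Put $\theta:=(12\eps/(1-12\eps))^{1/2}<1$.
\begin{enumerate}[(i)]
\item \textbf{(Exponential ergodicity)} For all $x,y\in\R^d$ and $t\ge2T$,
\begin{equation}\label{e4}
\|\cT_t(x,\cdot)-\cT_t(y,\cdot)\|\le3\Big(1+\frac{|x-y|}{\sqrt T}\Big)\theta^{\lfloor t/T\rfloor-2}.
\end{equation}
There is an invariant probability measure $\mu$, and $\|\cT_t(x,\cdot)-\mu\|\le C(1+|x|)\theta^{t/T}$ for some $C<\infty$.
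\item \textbf{(Exponential gradient decay)} If moreover, for some finite $t_0,C_0>0$ and $m\ge1$,
\begin{equation}\label{bis}
|\nabla\cT_{t_0}\varphi|\le C_0(\cT_{t_0}|\varphi|^m)^{1/m}\quad\text{for all bounded }\varphi,
\end{equation}
then $g_*(t)=O(\theta^{t/T})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{bis} is the short-time estimate that a Bismut formula provides. By H\"older's inequality and the density and gradient bounds of \cite[Theorem 1.2]{MPZ}, it also holds if $\sigma$ is uniformly elliptic and H\"older and $b$ is Lipschitz plus bounded measurable. Under \eqref{bis} and $a\le I$ there is thus a dichotomy: \emph{either $g_*(t)\ge1/(24\sqrt t)$ for every $t>0$, or $g_*$ decays exponentially.} In particular the polynomial rates of Theorem \ref{th2} cannot be uniform in $x$, unless the decay is in fact exponential. We do not claim that $1/24$ is the best constant; the best one is at most $1/\sqrt\pi$.
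\end{remark}

For Theorems \ref{th1} and \ref{th2} we use the parabolic Harnack inequality twice. It produces a regeneration structure, and it dominates all nearby starting laws by the regeneration law advanced by one step. The domination lets us treat the delay caused by a change of starting point as one more excursion. This is why nothing has to be assumed about the length of excursions. Theorem \ref{th4} comes from a recursion for the BMO norms of the martingales $\cT_{t-s}\varphi(X_s)$.

\begin{example}[\textbf{Volume growth}]
Let $a=I$, $b=-\nabla U$ and $\fm=\e^{-U}\dif x$. Suppose only that $\fm(B_R(0))=O(R^\beta)$ with $0\le\beta<2$. Then $g_B(t)=O(t^{\beta/2-1}\log t)$. Indeed, $\psi(s)=\int_B\cT_s\one_B\,\dif\fm$ is non-increasing. For a cutoff function $\phi$ equal to $1$ on $B$, the Cauchy--Schwarz inequality for the resolvent gives
\[
\fm(B)^2\le\int_0^\infty\e^{-s/t}\psi(s)\dif s\cdot\int(|\nabla\phi|^2+\phi^2/t)\,\dif\fm .
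\]
Cutting off at radius $\sqrt t$ yields $\int_0^t\psi\ge ct^{1-\beta/2}$ for large $t$. By \eqref{harn} below, $G_B(t)$ has a lower bound of the same order, and \eqref{e2} applies.
\end{example}

\begin{example}[\textbf{Weak confinement}]
Let $a=I$ and $\langle b(x),x\rangle\le-\beta$ for large $|x|$, where $\beta>d$. The Lyapunov functions $|x|^k$ give convergence in total variation at every rate $t^{-\gamma}$ with $\gamma<(\beta-d)/2$; see \cite{DFG}. Hence $g_B(t)=O(t^{-1-\gamma})$. For $\beta\le d+2$ these ergodic rates are not integrable, but the gradient is.
\end{example}

\subsection{Applications}
\subsubsection{Poisson equations}
The semigroup formula for the solution of $-\sL u=f$ is used in \cite{PV,XXZ} under an integrable ergodic rate. Solvability without a rate is classical for Harris chains \cite{Nu,MT}. Estimate \eqref{e3} shows that the differentiated formula converges absolutely, with an explicit bound, as soon as there is an invariant probability measure.

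\subsubsection{Uniform-in-time stability}
Under the same sole assumption, a compactly supported perturbation of the drift of size $\eps$ changes the law of $X_t$ by $O(\eps)$ uniformly in $t$. The perturbation may depend on time and on the past.

\smallskip
Section \ref{s2} collects the local estimates, and Section \ref{s3} treats general Markov chains. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Section \ref{s4}, and Theorem \ref{th4} in Section \ref{s5}. Sections \ref{s6} and \ref{s7} contain the applications. The positive constants $C,c$ may differ from one occurrence to the next.

\section{Preliminaries}\label{s2}

Replacing $X_t$ by $(X_{t_Bt}-x)/r$ does not change $K_B$. Whenever a single ball is involved we therefore assume that
\[
B=B_1(0),\qquad\lambda_B=t_B=1,
\]
and we drop the subscript $B$.

\subsection{Local estimates}
Let $\tau$ be the exit time from $\frac12B$. We use the following known facts.

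\begin{lemma}\label{loc}
\begin{enumerate}[(i)]
\item For bounded Borel $\varphi$, the function $w(t,y)=\cT_t\varphi(y)$ is a strong solution of $\partial_tw=\sL w$ in $(0,\infty)\times\R^d$. Both $w$ and $\nabla w$ are continuous there, and It\^o's formula applies to $w$. For $y\in\frac12B$ and $0<s\le\frac12\wedge\sqrt t$, with a local constant $C$,
\begin{equation}\label{int}
|\nabla w(t,y)|\le\frac Cs\,\osc_{(t-s^2,t+s^2)\times B_s(y)}w .
\end{equation}
\item For $\delta\in(0,1]$ there is a constant $C_\delta$, local apart from its dependence on $\delta$, such that
\begin{equation}\label{harn}
\cT_s(y,\cdot)\le C_\delta\,\cT_t(z,\cdot)\qquad\text{for }y,z\in B,\quad s\ge\delta,\quad\delta\le t-s\le5 .
\end{equation}
\item There is a local constant $h\in(0,\frac12]$ such that $\Pb_0(\tau\le h)\le\frac12$.
\end{enumerate}
\end{lemma}

Part (i) is interior $L^q_tL^p_x$ theory; see \cite[Theorems 3.3 and 4.3]{XXZ}, and \cite{XZ} for It\^o's formula. Part (ii) is the parabolic Harnack inequality in $(0,\infty)\times2B$, applied to $\cT_t\one_A$. Parts (ii) and (iii) are proved in \cite{Kr} for measurable uniformly elliptic $a$ and $b\in L^d$; they involve only the coefficients on $2B$. For $d=1$ one can remove the drift by the scale function and use \cite{KS}.

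By (ii) and (iii),
\begin{equation}\label{low}
\cT_1(y,B)\ge c\,\cT_h(0,B)\ge c/2,\qquad y\in B.
\end{equation}
Applying (ii) in a larger ball gives $\cT_t(y,B)>0$ for all $y$ and $t\ge1$. So every invariant probability measure $\mu$ has $\mu(B)>0$. Integrating \eqref{harn} in $z$ then gives
\begin{equation}\label{L1}
\cT_t(y,\cdot)\le C_\delta\,\mu/\mu(B),\qquad y\in B,\ t\ge\delta .
\end{equation}
By \eqref{L1}, \eqref{int} and truncation, our gradient bounds extend from bounded $\varphi$ to $\varphi\in L^1(\mu)$.

Next we show that oscillation in space controls oscillation in time. Put
\[
\omega(t):=\sup_{|y|\le1/2}\|\cT_t(y,\cdot)-\cT_t(0,\cdot)\|.
\]
This function is non-increasing, and $\omega\le g/2$.

\begin{lemma}\label{time}
For $t>0$ and $0\le s\le h$ we have $\|\cT_{t+s}(0,\cdot)-\cT_t(0,\cdot)\|\le2\omega(t)$. If $\int_1^\infty\omega<\infty$, there is an invariant probability measure $\mu$ such that
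\begin{equation}\label{conv}
\sup_{|y|\le1/2}\|\cT_t(y,\cdot)-\mu\|\le C\int_{t-1}^\infty\omega(s)\,\dif s,\qquad t\ge2,
\end{equation}
with a local constant $C$.
\end{lemma}

\begin{proof}
Let $|\varphi|\le1$, $w(s,y)=\cT_{t+s}\varphi(y)$ and $\Delta=\sup_{s\le h}|w(s,0)-w(0,0)|$. We have $w(s,0)=\E_0w(s-s\wedge\tau,X_{s\wedge\tau})$. Replacing $X_{s\wedge\tau}$ by $0$ costs at most $\omega(t)$. Hence $\Delta\le\omega(t)+\Delta\,\Pb_0(\tau\le h)$, and so $\Delta\le2\omega(t)$.

Sum this bound over the times $t+kh$, $k\ge0$. If $\omega$ is integrable, it follows that $\cT_t(0,\cdot)$ converges in total variation. The limit is invariant and satisfies \eqref{conv}.
\end{proof}

\subsection{The skeleton chain}
Put $P:=\cT_4$.

\begin{lemma}\label{skel}
There are a local constant $\kappa\in(0,1)$ and a probability measure $\nu$ such that
\begin{equation}\label{minor}
\nu(B)=1,\qquad P(y,\cdot)\ge\kappa\nu\quad\text{for }y\in B,
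\end{equation}
with the following properties. Define
\begin{equation}\label{defs}
\begin{gathered}
\cD:=\{\text{probability measures }\eta:\ \kappa\eta\le\nu P\},\\
u_0:=1,\qquad u_n:=\kappa\,\nu P^{n-1}(B)\quad(n\ge1),\qquad U_n:=u_0+\dots+u_n .
\end{gathered}
\end{equation}
Then for a local constant $C$, all $n\ge0$ and all bounded $\varphi$,
\begin{align}
\|\nabla\cT_{4n+2}\varphi\|_{L^\infty(\frac12B)}&\le C\sup_{\eta\in\cD}|(\eta-\nu)P^n\varphi|,\label{red}\\
G(4n+6)&\le CU_n.\label{GU}
\end{align}
If the diffusion is symmetric, $\nu$ can be chosen so that $(u_n)$ is non-increasing.
\end{lemma}

\begin{proof}
In general let $\nu$ be $\cT_1(0,\cdot)$ conditioned on $B$. Then \eqref{minor} follows from \eqref{harn} and \eqref{low}.

In the symmetric case let $\nu$ be $\fm$ conditioned on $B$. For $A\subset B$ and $y\in B$,
\[
P(y,A)\ge c\int\cT_1(z,A)\,\nu(\dif z)=c\int_A\cT_1(z,B)\,\nu(\dif z)\ge c'\nu(A).
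\]
Also $u_n=\kappa\|\cT_{2(n-1)}\one_B\|^2_{L^2(\fm)}/\fm(B)$ is non-increasing for $n\ge1$, and $u_1=\kappa<u_0$.

In both cases, after decreasing $\kappa$, \eqref{harn} gives $\cT_s(y,\cdot)\in\cD$ for $s\in[1,3]$ and $y\in B$. So the oscillation of $\cT_t\varphi$ on $[4n+1,4n+3]\times B$ is at most twice the supremum in \eqref{red}, and \eqref{red} follows from \eqref{int}.

Finally, \eqref{harn} gives $\cT_s(0,B)\le Cu_{k+1}$ for $s\ge1$ with $4k-5\le s\le4k-1$. Hence $G(4n+6)\le CU_{n+3}\le4CU_n$.
\end{proof}

\section{Renewal estimates for Markov chains}\label{s3}

In this section $P$ is any Markov kernel that satisfies \eqref{minor}, and $\cD,u_n,U_n$ are given by \eqref{defs}. No recurrence is assumed. Sequences are indexed by $n\ge0$, the symbol $*$ denotes convolution, and $\delta_j$ is the unit mass at $j$.

\subsection{The renewal decomposition}
We use Nummelin's splitting \cite{Nu}. Let $Q(y,\cdot):=P(y,\cdot)-\kappa\one_B(y)\nu$. For a probability measure $\eta$ put
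\[
q^\eta_n:=\eta Q^n1,\qquad f_0^\eta:=0,\qquad f^\eta_n:=q^\eta_{n-1}-q^\eta_n=\kappa\,\eta Q^{n-1}(B)\quad(n\ge1).
\]
Write $q_\infty^\eta=\lim_nq_n^\eta$, $q=q^\nu$ and $f=f^\nu$. Note that $f_1=\kappa$.

Expand $P^n=(Q+\kappa\one_B\otimes\nu)^n$ according to the first and the last factor $\kappa\one_B\otimes\nu$. This gives $u=\sum_{j\ge0}f^{*j}$ and
\begin{gather}
\nu P^n=\sum_{k=0}^nu_k\,\nu Q^{n-k},\qquad\text{hence}\quad(u*q)_n=1,\label{last}\\
(\eta-\nu)P^n=\eta Q^n+\sum_{k=0}^nw^\eta_k\,\nu Q^{n-k},\qquad w^\eta:=(f^\eta-\delta_0)*u.\label{dec}
\end{gather}
If $\eta\in\cD$, then $\kappa\eta\le\nu P=\kappa\nu+\nu Q$. Therefore
\begin{equation}\label{dom}
\kappa\,\eta Q^n\le\nu Q^n+\nu Q^{n+1},\qquad\kappa q^\eta_n\le2q_n,\qquad\kappa f^\eta_n\le f_n+f_{n+1}.
\end{equation}

\subsection{Estimates in terms of the Green function}

\begin{proposition}\label{green}
For all $\eta\in\cD$ and $n\ge0$,
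\[
\|(\eta-\nu)P^n\|\le\frac{37}{\kappa\sqrt{U_n}} .
\]
If $(u_n)$ is non-increasing, then also $\|(\eta-\nu)P^n\|\le24(1+\log U_n)/(\kappa U_n)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to $w^\eta$.}
Fix $n$ and let $z=2^{-1/(n+1)}$. The norm $\|x\|_z=\sum_k|x_k|z^k$ is submultiplicative under convolution, and multiplicative on nonnegative sequences. Put $U:=\|u\|_z$. Then
\[
U\ge1\vee\frac{U_n}2,\qquad1-\|f\|_z=\frac1U,\qquad\|q\|_z=\frac1{(1-z)U}.
\]
The sequence $D_k=\|(\eta-\nu)P^k\|$ is non-increasing, so $D_n\le2(1-z)\|D\|_z$. By \eqref{dec} and \eqref{dom} we have $D\le2q/\kappa+|w^\eta|*q$. Hence
\begin{equation}\label{Dn}
D_n\le\frac2U\Big(\frac2\kappa+\|w^\eta\|_z\Big).
\end{equation}

\textbf{Step 2. Inserting one excursion.}
Let $0\le x\le f$ and $\bar x=\sum_kx_k$. We claim that
\begin{equation}\label{ins}
\|(x-\bar x\delta_0)*u\|_z\le3\sqrt U .
\end{equation}
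The idea is the Bernoulli part decomposition of Mineka \cite{Mi}, applied to an arbitrary piece $x$ of the return law. In the convolution algebra,
\[
u=\int_0^\infty\e^{s(f-\delta_0)}\dif s=\int_0^\infty\e^{-s}\,\e^{sx}*\e^{s(f-x)}\dif s,
\]
and
\[
(x-\bar x\delta_0)*\e^{sx}=\sum_{j\ge0}\Big(\frac js-\bar x\Big)\frac{s^jx^{*j}}{j!}.
\]
Let $J$ be a Poisson variable with mean $s\|x\|_z$. The norm of the last expression is at most
\[
\e^{s\|x\|_z}\,\E|J/s-\bar x|\le\e^{s\|x\|_z}\big(s^{-1/2}+\bar x-\|x\|_z\big).
\]
Moreover $\bar x-\|x\|_z\le\sum_kf_k(1-z^k)\le1/U$, and $\|\e^{s(f-x)}\|_z=\e^{s(\|f\|_z-\|x\|_z)}$. So the left side of \eqref{ins} is at most
\[
\int_0^\infty\e^{-s/U}(s^{-1/2}+U^{-1})\,\dif s=\sqrt{\pi U}+1\le3\sqrt U.
\]

\textbf{Step 3. The general case.}
By \eqref{dom} we can write $\kappa f^\eta=x+y$, where $0\le x\le f$, $y\ge0$ and $\delta_1*y\le f$. Let $\bar y\le\kappa$ be the mass of $y$. Then
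\[
\kappa(f^\eta-\delta_0)=(x-\bar x\delta_0)+(\delta_1*y-\bar y\delta_0)-\kappa^{-1}y*(\kappa\delta_1-\kappa\delta_0)-\kappa q_\infty^\eta\delta_0 .
\]
Convolve with $u$, and apply \eqref{ins} to $x$, to $\delta_1*y$ and to $\kappa\delta_1\le f$. For the last term use $\kappa q^\eta_\infty\le2q_\infty\le2/U$. We get $\kappa\|w^\eta\|_z\le9\sqrt U+2$. By \eqref{Dn}, $D_n\le26/(\kappa\sqrt U)$, which gives the first bound.

\textbf{Step 4. The monotone case.}
If $u$ is non-increasing, then
\[
\|(\delta_j-\delta_0)*u\|_z=\sum_{k<j}u_kz^k+\sum_{k\ge j}(u_{k-j}-u_k)z^k=2\sum_{k<j}u_kz^k-(1-z^j)U .
\]
Sum over $j$ with weights $f^\eta_j$, and add the defect term $q^\eta_\infty U$. This yields
\[
\|w^\eta\|_z\le2\sum_kq^\eta_ku_kz^k\le\frac4\kappa\sum_kq_ku_kz^k .
\]
Since $q$ is non-increasing, \eqref{last} gives $q_k\le1/U_k\le1/\sum_{i\le k}u_iz^i$. Hence the last sum is at most $1+\log U$. By \eqref{Dn}, $D_n\le12(1+\log U)/(\kappa U)$. This function of $U$ decreases on $[1,\infty)$, and the second bound follows.
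\end{proof}

\subsection{Chains with an invariant probability measure}
Now let $\mu$ be a $P$-invariant probability measure with $\mu(B)>0$. The next proof is the independent coupling used in \cite{Pi}; the domination $\eta\in\cD$ makes it quantitative.

\begin{proposition}\label{sum}
There are measures $M_n$ such that $|(\eta-\nu)P^n|\le M_n$ for all $\eta\in\cD$, and
\[
\sum_nM_n\le4\kappa^{-4}\mu(B)^{-2}\mu .
\]
\end{proposition}

\begin{proof}
On the product space put $\hat P=P\otimes P$, $\hat\nu=\nu\otimes\nu$, $\hat\mu=\mu\otimes\mu$, and let $\hat Q=\hat P-\kappa^2\one_{B\times B}\otimes\hat\nu\ge0$. For bounded $\varphi$ let $F(y,z)=\varphi(y)-\varphi(z)$. Then $\hat\nu\hat P^kF=0$ for all $k$. Expanding $\hat P^n$ according to the first regeneration therefore gives
\[
(\eta-\nu)P^n\varphi=(\eta\otimes\nu)\hat P^nF=(\eta\otimes\nu)\hat Q^nF .
\]
Both $\eta$ and $\nu$ lie in $\cD$, so $\kappa^2\eta\otimes\nu\le\hat\nu\hat P\le\hat\nu+\hat\nu\hat Q$. Thus we may let $M_n$ be the sum of the two marginals of $\kappa^{-2}\hat\nu(\hat Q^n+\hat Q^{n+1})$. Finally, iterating $\hat\mu=\hat\mu\hat Q+\kappa^2\mu(B)^2\hat\nu$ gives $\kappa^2\mu(B)^2\sum_n\hat\nu\hat Q^n\le\hat\mu$.
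\end{proof}

\begin{proposition}\label{rate}
Let $\ell$ be as in Theorem \ref{th2}(ii). Let $\rho$ take values in $[1,\infty]$, with $\mu(\rho)<\infty$. Suppose that
\[
|\nu P^n(B)-\mu(B)|+|\nu P^n\rho-\mu(\rho)|=O(\ell(n)).
\]
Then there are measures $M_n'$ such that $|(\eta-\nu)P^n|\le M'_n$ for all $\eta\in\cD$, and $\sum_{n\ge N}M_n'(\rho)=O(\ell(N))$.
\end{proposition}

\begin{proof}
For $x\in\ell^1$ and real $N\ge0$ put $x[N]=\sum_{n\ge N}|x_n|$. Let $\cA$ be the set of $x$ with $x[N]=O(\ell(N))$. We have
\begin{equation}\label{tail}
(x*y)[N]\le x[0]\,y[N/2]+y[0]\,x[N/2],
\end{equation}
so $\cA$ is closed under convolution. We also use the following observation:
\begin{equation}\label{iter}
x[N]\le C\ell(N)+o(1)\,x[N/4]\ \text{ as }N\to\infty\quad\Longrightarrow\quad x\in\cA .
\end{equation}
Indeed, $R(N)=x[N]/\ell(N)$ is locally bounded. By the doubling property it satisfies $R(N)\le C+\frac12R(N/4)$ for large $N$, so it is bounded.

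\textbf{Step 1. The sequence $c_n:=\nu Q^n\rho$ lies in $\cA$.}
Put $u_\infty=\kappa\mu(B)$ and $e_n=|u_n-u_\infty|=O(\ell(n))$. Iterating $\mu=\mu Q+u_\infty\nu$ gives $u_\infty c[0]\le\mu(\rho)$. By \eqref{last}, $\nu P^n\rho=(u*c)_n$. Hence
\[
u_\infty c[n+1]\le\mu(\rho)-u_\infty\sum_{k\le n}c_k\le\mu(\rho)-\nu P^n\rho+\sum_{k\le n}e_{n-k}c_k .
\]
Average over the integers $n\in[N/2,N-1]$, and split the last sum at $k=N/4$. For large $N$ we get
\[
u_\infty c[N]\le C\ell(N)+\Big(\frac4N\sum_{j\le N}e_j\Big)c[N/4].
\]
Since $e_j\to0$, \eqref{iter} gives $c\in\cA$. As $q\le c$, also $q\in\cA$.

\textbf{Step 2. The sequence $v:=(\delta_0-\delta_1)*u$ lies in $\cA$.}
We have $v_{n+2}=\kappa(\nu P-\nu)P^n(B)$ and $\nu P\in\cD$. So $v\in\ell^1$ by Proposition \ref{sum}. By \eqref{last}, $q*v=\delta_0$. Multiplication by $n$ is a derivation of the convolution algebra, whence
\[
nv_n=-\sum_{k\le n}kq_k\,(v*v)_{n-k}.
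\]
Divide by $n$, sum over $n\ge N$, split at $k=N/2$ and use \eqref{tail}. This gives
\[
v[N]\le v[0]^2\,q[N/2]+2v[0]\Big(\frac1N\sum_{k\le N}kq_k\Big)v[N/4].
\]
The expression in parentheses tends to $0$ because $q\in\ell^1$. By \eqref{iter}, $v\in\cA$.

\textbf{Step 3. Conclusion.}
Since $\delta_0-f^\eta=(\delta_0-\delta_1)*q^\eta$, we have $w^\eta=-q^\eta*v$. By \eqref{dec} and \eqref{dom} we may take
\[
\kappa M'_n=\nu Q^n+\nu Q^{n+1}+2\sum_{k\le n}(q*|v|)_k\,\nu Q^{n-k}.
\]
The sequence $\kappa M'_n(\rho)=c_n+c_{n+1}+2(q*|v|*c)_n$ lies in $\cA$.
\end{proof}

\section{Pointwise gradient estimates for SDEs}\label{s4}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
For $t\le2$, \eqref{int} gives $g(t)\le Ct^{-1/2}\le CG(t)^{-1/2}$. For $t\in[4n+2,4n+6]$ we have $g(t)\le g(4n+2)$, and $U_n\ge1\vee cG(t)$ by \eqref{GU}. Both assertions now follow from \eqref{red} and Proposition \ref{green}.
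\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $g_B$ is integrable at infinity for one ball, Lemma \ref{time} provides an invariant probability measure.

Conversely, let $\mu$ be an invariant probability measure. Put $\tilde\rho=\frac14\int_0^4\cT_s\rho\,\dif s$, so that $\mu(\tilde\rho)=\mu(\rho)$. Apply \eqref{red} to $\cT_s\varphi$, where $|\varphi|\le\rho$. With $M_n$ from Proposition \ref{sum}, this gives $g^\rho(4n+2+s)\le CM_n(\cT_s\rho)$. Hence
\begin{equation}\label{block}
\int_{4n+2}^{4n+6}g^\rho(t)\,\dif t\le CM_n(\tilde\rho).
\end{equation}
Summing over $n$ proves (i) for every ball, and with it the equivalence.

By Lemma \ref{time}, $\cT_t(y,\cdot)$ now converges in total variation for each $y$. The limit is locally constant in $y$, hence constant. Since $\mu=\mu\cT_t$, the limit is $\mu$. This proves uniqueness, and (iii) is \eqref{conv}.

Under the hypothesis of (ii), Proposition \ref{rate} applies to $\tilde\rho$, because $\nu(B)=1$. Inequality \eqref{block} holds equally with $M_n'$, and so $\int_t^\infty g^\rho=O(\ell(t))$. If $\sup_t\cT_t\rho\le C_0\rho$, then $g^\rho(t)\le C_0g^\rho(s)$ for $s\le t$. Therefore $tg^\rho(t)\le2C_0\int_{t/2}^tg^\rho=O(\ell(t))$.
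\end{proof}

\subsection{Optimality for general diffusions}
In the first example the process runs around a long loop and is subject to appreciable noise only near $B$. It then acts as a clock whose error at time $t$ is of order $\sqrt{G_B(t)}$.

\begin{proof}[Proof of Theorem \ref{th3}(i)]
\textbf{Step 1. Construction.}
Let $L$ be large, and use polar coordinates $(\varrho,\vartheta)$. Choose a smooth $\psi$ with $\psi'>0$, $\psi(\vartheta)=\vartheta$ on $[-1,1]$, and $\psi(\vartheta+2\pi)=\psi(\vartheta)+L$. Then $y=\psi(\vartheta)$ is a coordinate modulo $L$. Choose a smooth $L$-periodic $\chi$ with
\[
0<\chi\le1,\qquad\chi=1\text{ on }[-1,1],\qquad|\chi'|\le\tfrac12,\qquad\int_0^L\chi\le9.
\]
Let
\[
\sL=\partial_\varrho^2+\beta(\varrho)\partial_\varrho+\xi(\varrho)\big(\chi(y)\partial_y^2+\partial_y\big)+(1-\xi(\varrho))\varrho^{-2}\partial_\vartheta^2 .
\]
Here $\xi$ is smooth with values in $[0,1]$, vanishes near $0$, and equals $1$ on $[1,\infty)$. The function $\beta$ is smooth on $(0,\infty)$, equals $1/\varrho$ near $0$, and satisfies $\beta\ge100(10-\varrho)$ with equality for $\varrho\ge5$.

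The operator $\sL$ is smooth and elliptic on $\R^2$. Let $B$ be the unit ball centered at $x_*=(10,0)$. The coefficients on $2B$ do not depend on $L$, and $\lambda_B=1$.

The radius is an autonomous diffusion, and $\frac{\dif}{\dif t}\E(\varrho_t-10)^2\le2-200\,\E(\varrho_t-10)^2$. So there is no explosion, and there is an invariant probability measure $\mu$ with $\mu(|\varrho-10|\le\frac14)\ge\frac12$. From now on we consider starting points with $|\varrho_0-10|\le\frac14$. For them, $\Pb(|\varrho_t-10|\le\frac12)\ge\frac34$ for all $t$.

Take $\beta$ so large on $[2,3]$ that $\varrho$ reaches $1$ before time $L^3$ with probability at most $L^{-4}$. Until $\varrho$ reaches $1$, the process has the law of $(\varrho,Y\bmod L)$, where $Y$ is independent of $\varrho$ and solves $\dif Y=\dif t+\sqrt{2\chi(Y)}\,\dif W$.

\textbf{Step 2. Occupation time and variance.}
Let $\zeta\ge0$ be smooth and $L$-periodic, with $S=\int_0^L\zeta$. Its primitive differs from $Sy/L$ by a function of oscillation at most $S$. Since $\E Y_t=Y_0+t$, It\^o's formula gives
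\begin{equation}\label{per}
\Big|\E\int_0^t(\chi\zeta'+\zeta)(Y_s)\,\dif s-\frac{St}L\Big|\le S .
\end{equation}
Take $\zeta=\chi$. Then $\chi\zeta'+\zeta\ge\chi/2$, and we obtain $\Var Y_t\le36(1+t/L)$.

Next take for $\zeta$ a fixed bump supported in $|y|\le\frac1{30}$, extended periodically. The ball $B$ contains the set $\{|\varrho-10|\le\frac12,\ |\vartheta|\le\frac1{30}\}$. So \eqref{per} and Step 1 give
\[
\E\int_0^t\one_B(X_s)\,\dif s\ge ct/L\qquad\text{for }2L\le t\le L^3 .
\]
In particular $G_B(t)\ge ct/L$ in this range. Starting from $\mu$ we also get $\mu(B)\ge c/L$.

\textbf{Step 3. The lower bound.}
Start at $x_*$ with $Y_0=0$. Let $2L\le t\le L^3/200^2$, and put $s=\sqrt{t/L}$ and $t'=t+100s\le2t$. Both $Y_t$ and $Y_{t'}$ have standard deviation at most $10s$. The intervals of radius $40s$ around $t$ and $t'$ are disjoint modulo $L$. By Chebyshev's inequality, $\|\cT_t(x_*,\cdot)-\cT_{t'}(x_*,\cdot)\|\ge1$.

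By Lemma \ref{time} this norm is at most $Cs\,g_B(t)$. Hence
\[
g_B(t)\ge c\sqrt{L/t}\ge c\,G_B(t)^{-1/2}.
\]
Integrating the first inequality gives $\int_2^\infty g_B\ge cL^2\ge c\mu(B)^{-2}$. Finally $G_B(L^3/200^2)\to\infty$ as $L\to\infty$, and \eqref{e3} shows that $\mu(B)\le C/L$.
\end{proof}

\subsection{Optimality for symmetric diffusions}
In the second example, one coordinate meets deeper and deeper traps, placed alternately on the two sides of the origin. Each trap contributes $1/G_B(t)$ to the gradient, with alternating signs. The other coordinate escapes from a well and records the time of its escape, which prevents these contributions from cancelling.

\begin{proof}[Proof of Theorem \ref{th3}(ii)]
Fix a smooth $\zeta\ge0$ supported in $[3,4]$ with $\int\zeta=1$. Let $J$ be a large odd integer and $N=4^{J+3}$.

\textbf{Step 1. The first coordinate.}
Let $Y$ have generator $m(y)^{-1}\partial_y^2$, where $m\ge1$ is smooth and equals $1$ on $[-5,5]$. Put $A_s=\int_0^s\zeta(Y_r)\dif r$. For $j\ge2$ let $I_j$ be the interval with endpoints $y_j=(-4)^j$ and $y_{j+1}$, and let $\tau_j$ be the exit time from it. The function
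\[
v_j(y):=1-\E_y\e^{-A_{\tau_j}/N}
\]
does not depend on $m$. It solves $Nv_j''=-\zeta(1-v_j)$ with zero boundary values. Hence $0\le v_j\le|I_j|/(4N)\le1/50$ for $j\le J$. If $I_j=(-R,R')$, then
\[
Nv_j'(y)=\int\frac{R'-r}{R+R'}\,\zeta(r)(1-v_j(r))\,\dif r,\qquad|y|\le1 .
\]
This is at least $3/4$ for odd $j$ and at most $1/5$ for even $j$. Let $v=\sum(v_j-v_{j-1})$, where the sum runs over odd $j\in[3,J]$. Then
\begin{equation}\label{slope}
v(\tfrac14)-v(-\tfrac14)\ge\frac{J-1}{8N}.
\end{equation}

Let $\delta>0$, and take $m=1+\sum_{j=2}^{J+1}m_j\phi_j$. Here the bump $\phi_j$ is positive exactly on the open unit interval adjacent to $y_j$ on the side away from $0$. We choose $s_2,m_2,s_3,m_3,\dots,s_{J+1},m_{J+1}$ in this order, with $s_j$ increasing.
\begin{itemize}
\item The law of $\tau_j$ involves only the $m_i$ with $i<j$. Choose $s_j$ with $\Pb_{\pm1/4}(\tau_j>s_j)\le\delta$.
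\item Choose $m_j$ so large that $Y$, started at $y_j$, reaches $[-5,5]$ before time $s_j$ with probability at most $\delta$. This is possible because $Y$ is a time-changed Brownian motion, and Brownian motion started at $y_j$ at once spends positive time in $\{\phi_j>0\}$. Later choices only slow $Y$ down.
\end{itemize}
For $j\le J$ we then have $A_{s_j}=A_{\tau_j}$ with probability at least $1-2\delta$. So
\begin{equation}\label{trap}
|1-\E_y\e^{-A_{s_j}/N}-v_j(y)|\le2\delta,\qquad y=\pm\tfrac14,\quad2\le j\le J.
\end{equation}

\textbf{Step 2. The second coordinate.}
For $H\ge100$ let $\Xi$ be independent of $Y$ and solve
\[
\dif\Xi=-\big(100\cdot\one_{\{\Xi\le2\}}+H\one_{\{\Xi>2\}}\big)\Xi\,\dif t+\sqrt2\,\dif W,\qquad\Xi_0=0.
\]
Then $\E\Xi_s^2\le1/100$, so $\Pb(|\Xi_s|\ge\frac12)\le1/25$ for all $s$. Let $S$ be the hitting time of $3$. Consider the successive cycles $0\to1\to0$ of $\Xi$. Their lengths have means bounded below and second moments bounded above, uniformly in $H$. The probability of reaching $3$ in one cycle tends to $0$ as $H\to\infty$. By the exponential limit law for geometric sums \cite{Ke}, $\E S\to\infty$ and $S/\E S$ converges in law to a standard exponential variable.

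Let $\eps\in(0,\frac12)$ and $k(y)=1+\zeta(y)\E S/N$. Define
\[
\gamma(y,z)=\eps+(k(y)-\eps)\min\{1,(4-z)_+^2\},\qquad
U'(z)=\begin{cases}100z,&z\le2,\\ Hz,&2<z\le3,\\ -1/\eps,&z>3.\end{cases}
\]
Let $X=(Y,Z)$ be the diffusion with generator
\[
\sL=m(y)^{-1}\partial_y^2+\e^{U}\partial_z\big(\gamma\,\e^{-U}\partial_z\big).
\]
It satisfies \textbf{(H)} and is symmetric with respect to $m(y)\e^{-U(z)}\dif y\,\dif z$. Let $B=B_1(0)$. On $2B$ we have $\sL=\Delta-100z\partial_z$.

Start with $Z_0=0$, and let $T$ be the first time at which $Z=3$. Up to time $T$ we may write $Z_s=\Xi(\int_0^sk(Y_r)\dif r)$. So the law of $T$ has no atoms and does not depend on $\eps$. Moreover,
\begin{equation}\label{kill}
\Pb(T>s\mid Y)\to\e^{-A_s/N}\qquad\text{as }H\to\infty .
\end{equation}

For $z>3$ put $r=(4-z)_+$. The drift of $Z$ there is
\[
1+(k-\eps)(r^2/\eps-2r)\ge1-\eps\sup k .
\]
Let $\eps\to0$. Near $z=3$ the noise stays non-degenerate and the drift stays bounded below. On each interval $(3,4-r_0]$ the drift tends to $+\infty$ uniformly. For $z\ge4-r_0$ we have $\gamma\le\eps+r_0^2\sup k$. For $z\ge4$ the drift is $1$ and $\gamma=\eps$. Consequently, in probability,
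\begin{equation}\label{rec}
Z_{T+s}\to4+s\ \text{ locally uniformly in }s>0,\qquad\sup_{s\le1}Z_{T+s}\to5 .
\end{equation}

\textbf{Step 3. Choice of the parameters.}
Let $t\ge s_J+2$. Let $\Gamma$ be the union of the intervals $(s_{j-1},s_j]$ over odd $j\in[3,J]$, and put $\varphi(y,z)=\one_\Gamma(4+t-z)$. Note that $\varphi=0$ for $z<6$.

By \eqref{rec}, $\cT_t\varphi(y,0)\to\Pb_y(T\in\Gamma)$ as $\eps\to0$. By \eqref{kill} and \eqref{trap}, for $y=\pm\frac14$ and large $H$ this probability is within $2J\delta$ of $v(y)$. Choose $\delta$ small, then $t$, then $H$ large, and then $\eps$ small. By \eqref{slope},
\[
g_B(t)\ge\frac{J-1}{8N}\ge c\,\frac{\log N}N .
\]

It remains to choose $t$ so that $G_B(t)\ge cN$. For every $\eps$,
\[
G_B(t)\ge\E_0\int_0^t\one_{\{|Y_s|<1/2\}}\big(\Pb(T>s\mid Y)-\tfrac1{25}\big)_+\dif s .
\]
Let $H\to\infty$ and then $t\to\infty$. The limit of the right side is at least
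\[
\frac14\,\E_0\int_0^\infty\one_{\{|Y_s|<1/2,\ A_s\le N\}}\dif s .
\]
Since $m=1$ on $[-5,5]$, this expectation is the same as for Brownian motion. By the ratio ergodic theorem and Fatou's lemma it is at least $N/2$ for large $N$. So $G_B(t)\ge N/10$ if $t$, and then $H$, are large enough. Since $\log s/s$ decreases for $s\ge\e$, we conclude that $g_B(t)\ge c\log G_B(t)/G_B(t)$.
\end{proof}

\section{A gap theorem for uniform gradient estimates}\label{s5}

We first recall the energy inequality for BMO martingales; see \cite{Ka}.

\begin{lemma}\label{bmo}
Let $(M_s)_{s\le t}$ be a bounded continuous martingale with $M_0=0$. Suppose that $\E[(M_t-M_s)^2\mid\mathcal F_s]\le S^2$ for all $s\le t$. Then $\E M_t^4\le72S^4$, and $\|M_t\|_{L^m}\le C_mS$ for every $m<\infty$.
\end{lemma}

\begin{proof}
The energy inequality states that $\E\langle M\rangle_t^j\le j!\,S^{2j}$. With the Burkholder--Davis--Gundy inequality this gives the second claim. Since $M^2$ is a submartingale,
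\[
\E M_t^4=6\,\E\int_0^tM_s^2\,\dif\langle M\rangle_s\le6\,\E[M_t^2\langle M\rangle_t].
\]
By the Cauchy--Schwarz inequality, $\E M_t^4\le36\,\E\langle M\rangle_t^2\le72S^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By Brownian scaling we may assume $T=1$. Let $|\varphi|\le1$. For $n\ge1$ put
\[
w_n:=\cT_n\varphi,\qquad V_n^2:=\sup_{x\in\R^d}\ \sup_{0\le s\le1}\Var_xw_n(X_s)\le1 .
\]

\textbf{Step 1. We show that $V_{n+1}\le\theta V_n$.}
For $s\in[1,2]$, conditioning on $X_{s-1}$ gives
\[
\Var_xw_n(X_s)\le S^2:=V_n^2+V_{n+1}^2 .
\]
The same bound is clear for $s\le1$.

Fix $x$ and $s\le1$, and put $\psi=w_n-\cT_{1+s}w_n(x)$. By the Markov property, Lemma \ref{bmo} applies to $M_r=\cT_{1+s-r}\psi(X_r)$. It gives $\E_x\psi(X_{1+s})^4\le72S^4$.

For $k>0$ write $\psi=\psi_1+\psi_2$, where $\psi_1=(-k)\vee\psi\wedge k$. Since $g_*$ is non-increasing and $a\le I$, It\^o's formula gives
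\[
\Var_x\cT_1\psi_1(X_s)=2\,\E_x\int_0^s|\sigma^*\nabla\cT_{1+s-r}\psi_1|^2(X_r)\,\dif r\le2\eps^2k^2 .
\]
Also $|\psi_2|=(|\psi|-k)_+\le\psi^2/(4k)$. By Jensen's inequality,
\[
\Var_x\cT_1\psi_2(X_s)\le\E_x\psi_2(X_{1+s})^2\le\frac{9S^4}{2k^2}.
\]
The functions $w_{n+1}$ and $\cT_1\psi$ differ by a constant. Therefore
\[
V_{n+1}\le\inf_{k>0}\Big(\sqrt2\,\eps k+\frac{3S^2}{\sqrt2\,k}\Big)=2\sqrt{3\eps}\,S .
\]
Thus $V_{n+1}^2\le12\eps(V_n^2+V_{n+1}^2)$, which is the claim. It follows that $V_n\le\theta^{n-1}$.

\textbf{Step 2. Proof of (i).}
Let $|x-y|\le1$. Then $\|\cT_1(x,\cdot)-\cT_1(y,\cdot)\|\le\eps$, so the measure $\pi=\cT_1(x,\cdot)\wedge\cT_1(y,\cdot)$ has mass at least $\frac12$. Hence
\[
2^{-1/2}|w_{n+1}(x)-w_{n+1}(y)|\le\|w_n-w_{n+1}(x)\|_{L^2(\pi)}+\|w_n-w_{n+1}(y)\|_{L^2(\pi)}\le2V_n .
\]
Chaining along the segment from $x$ to $y$ proves \eqref{e4} for integer $t$. The left side of \eqref{e4} is non-increasing in $t$, which gives the general case. Lemma \ref{time}, applied to a ball centered at $0$, now yields $\mu$ with $\|\cT_t(0,\cdot)-\mu\|=O(\theta^t)$. Together with \eqref{e4} this completes (i).

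\textbf{Step 3. Proof of (ii).}
By Jensen's inequality, \eqref{bis} remains true when $t_0$ is increased. So we may assume that $t_0$ is an integer. For $s\le t_0$, repeated conditioning gives
\[
\Var_yw_n(X_s)\le V_n^2+\dots+V_{n+t_0-1}^2\le t_0V_n^2\qquad\text{for all }y.
\]
Apply \eqref{bis} at the point $x$ to the function $w_n-w_{n+t_0}(x)$. By Lemma \ref{bmo}, $|\nabla w_{n+t_0}(x)|\le CV_n\le C\theta^{n-1}$, uniformly in $x$ and $\varphi$.
\end{proof}

\section{Poisson equations on the whole space}\label{s6}

\begin{theorem}
Suppose that there is an invariant probability measure $\mu$. Let $f\in L^1(\mu)$ satisfy $\mu(f)=0$, and assume that $\cT_t|f|(y)$ is locally bounded on $[0,\infty)\times\R^d$. Then the integral
\[
u(y):=\int_0^\infty\big(\cT_tf(y)-\cT_tf(0)\big)\dif t
\]
converges absolutely in $C^1_{\rm loc}(\R^d)$. We have $u\in W^{2,q}_{\rm loc}$ for every finite $q\in(d,p]$, and $-\sL u=f$. For each ball $B=B_r(x)$, with a local constant $C$,
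\begin{equation}\label{poi}
|\nabla u(x)|\le\int_0^\infty\|\nabla\cT_tf\|_{L^\infty(\frac12B)}\dif t\le C\,\frac{t_B}r\Big(\sup_{[0,3t_B]\times B}\cT_t|f|+\frac{\mu(|f|)}{\mu(B)^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Use \eqref{int} for $t\le2t_B$, and \eqref{e3} with $\rho=|f|$ for $t\ge2t_B$. This proves \eqref{poi}, and hence the convergence.

By \cite[Theorem 4.3]{XXZ}, $v(t,\cdot)=\int_0^t\cT_sf\,\dif s$ is a strong solution of $\partial_tv=\sL v+f$. So for almost every $t$ we have $v(t,\cdot)\in W^{2,q}_{\rm loc}$ and $\sL v(t,\cdot)=\cT_tf-f$.

Let $t\to\infty$. Then $v(t,\cdot)-v(t,0)\to u$ in $C^1_{\rm loc}$. Also $\cT_tf\to0$ locally uniformly, by Theorem \ref{th2}(iii), \eqref{L1} and truncation. The interior $W^{2,q}$ estimate for elliptic equations lets us pass to the limit.
\end{proof}

\section{Uniform-in-time stability}\label{s7}

\begin{theorem}
Suppose that there is an invariant probability measure $\mu$. Let $B^1,\dots,B^k$ be balls of radii $r_1,\dots,r_k$. Let $\tilde X$ solve
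\[
\dif\tilde X_t=(b(\tilde X_t)+\beta_t)\,\dif t+\sqrt2\,\sigma(\tilde X_t)\,\dif W_t,\qquad\tilde X_0=x,
\]
where $\beta$ is progressively measurable and $|\beta_t|\le\sum_i\eps_i\one_{\frac12B^i}(\tilde X_t)$. Then, with $C_i$ a local constant for $B^i$,
\[
\sup_{t\ge0}\|\operatorname{Law}(\tilde X_t)-\cT_t(x,\cdot)\|\le\sum_iC_i\,\frac{\eps_i\,t_{B^i}}{r_i\,\mu(B^i)^2}.
\]
\end{theorem}

\begin{proof}
Fix $t$ and $|\varphi|\le1$. The process $\sigma^{-1}(\tilde X)\beta$ is bounded. By Girsanov's theorem, $\tilde X$ solves \eqref{sde} on $[0,t]$ under an equivalent measure. So It\^o's formula applies to $\cT_{t-s}\varphi(\tilde X_s)$ for $s<t$, and this process tends to $\varphi(\tilde X_t)$ as $s\uparrow t$. Therefore
\[
|\E\varphi(\tilde X_t)-\cT_t\varphi(x)|=\Big|\E\int_0^t\beta_s\cdot\nabla\cT_{t-s}\varphi(\tilde X_s)\,\dif s\Big|\le\sum_i\eps_i\int_0^\infty g_{B^i}(s)\,\dif s .
\]
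The claim follows from \eqref{int} and \eqref{e3}.
\end{proof}

\end{document}
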